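\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{theorem*}{Theorem}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\grid}{\mathcal P}

\title{Logarithmic Potentials and Equilibrium Selection for Learning Dynamics in the Sealed-Bid Double Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double auction of Chatterjee and Samuelson has a continuum of Bayes--Nash equilibria. Learning algorithms find equilibria of this game in experiments, but the known guarantee is local and assumes uniform priors and linear bids. We show that on each list of prices the utility gradients are positive multiples of the partial derivatives of one explicit function. For independent priors with continuous positive densities and any finite price grid, this gives global convergence to equilibrium for alternating best responses, and for gradient ascent that drops rarely quoted prices. It also restricts which equilibria are learned. From almost every start, gradient ascent reaches an equilibrium with all but an $\varepsilon$ fraction of its quotes on $O(\log(1/\varepsilon))$ prices, however fine the grid. With uniform priors and split-the-difference pricing, both dynamics almost always end with trade supported by at most seven quoted prices. Their gains from trade are then at most $7/50$, below the Myerson--Satterthwaite optimum $9/64$.
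\end{abstract}

\section{Introduction}

We study what a buyer and a seller learn when they repeatedly bargain under private information. In the $k$-double auction \cite{CS}, each submits a sealed quote, and they trade at a weighted average of the quotes if the bid is at least the ask. With uniform priors and equal weights, the game has a linear equilibrium which is optimal among all incentive compatible, individually rational and budget balanced mechanisms \cite{MS}. It also has continua of other differentiable equilibria and of step equilibria, with gains from trade ranging down to zero \cite{LLR,SW}. Equilibrium alone therefore predicts very little.

Learning is a natural way to choose among these outcomes. In the experiments of \cite{BKOP}, a neural gradient method finds the linear equilibrium, while dual averaging also finds step equilibria. The same paper shows that the game is not monotone, and proves local convergence for uniform priors when strategies are restricted to be linear. This leaves the following question.

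\emph{Does learning in the double auction converge from arbitrary initial strategies and for general priors, and if so, which equilibria does it select?}

We answer both parts for two dynamics. They converge, and they select step equilibria with few steps. In particular, the convergence to the linear equilibrium does not persist for these dynamics, in which traders can use non-linear strategies.

\subsection{Contributions}

Our main tool is a potential function, which is bilinear in the \emph{logarithms} of the traders' cumulative quote distributions, up to separable terms (Proposition \ref{prop:potential}). We apply it to alternating best responses and to \emph{pruned gradient ascent}. The latter is simultaneous gradient ascent in which a price is dropped once its probability falls below an arbitrarily small tolerance.

\begin{theorem*}[Informal, Theorems \ref{thm:ga}, \ref{thm:br}]
For any priors with continuous positive densities, any $k\in(0,1)$ and any finite grid, both dynamics have summable equilibrium gaps from every initial state. Pruned gradient ascent converges to a single equilibrium. Best responses do so if the priors are uniform, and for general priors for all but finitely many $k$.
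\end{theorem*}

To our knowledge these are the first global guarantees of convergence to Bayes--Nash equilibrium in this game. The potential also yields a second-order condition which the limit almost always satisfies, and which is very restrictive.

\begin{theorem*}[Informal, Theorems \ref{thm:select}, \ref{thm:coarse}, \ref{thm:seven}]
In the convergent cases above, from almost every start, each trader ends up placing all but an $\varepsilon$ fraction of their trading quotes on $O(\log(1/\varepsilon))$ prices. The constant depends only on $k$ and the density bounds. For uniform priors and $k=1/2$, at most seven prices remain.
\end{theorem*}

Neither bound depends on the grid or on the pruning tolerance. On equally spaced grids, the same bounds hold for every equilibrium state that is Lyapunov stable under ordinary projected gradient ascent (Proposition \ref{prop:pga}). We do not prove global convergence of that algorithm without pruning.

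\subsection{Related Work}

The equilibria of the double auction were analysed in \cite{CS,LLR,SW}, and \cite{BKOP} is the closest work on learning them. Reeves and Wellman \cite{RW} study the game by computing best responses to piecewise linear strategies. Saran and Serrano \cite{SS} study a process driven by ex-post regret, whose stochastically stable bids minimise maximal regret and are tougher than the linear equilibrium.

More is known for first-price auctions. Ahunbay and Bichler \cite{AB} certify convergence of gradient ascent through a quadratic function whose gradient has positive inner product with the utility gradients away from equilibrium. We use a certificate of the same kind, though ours is non-polynomial and couples the players. Later results for first-price auctions include \cite{AZL,BDB}, and \cite{BHH} treats symmetric self-play in a class of Bayesian pricing games with a unique rest point. Bilateral trade is asymmetric and has many rest points. Our coordinates are the tail probabilities which Kumar, Schneider and Sivan \cite{KSS} use to make a first-price bidder's utility concave.

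On a fixed list of prices our vector field is tridiagonal and sign-symmetric. In continuous time, convergence of such systems is due to Smillie \cite{Sm}, and Fiedler and Gedeon \cite{FG} construct Lyapunov functions for them. Our explicit potential lets us treat discrete steps and vanishing probabilities. We also use the one-dimensional kernel argument of \cite{HR}, the finite-length argument of \cite{AMA}, the smallness of unordered sets in monotone systems \cite{Hi}, and the covering argument for saddle avoidance of \cite{Lee}. We prove the versions that we need.

\section{Preliminaries}

\subsection{The Double Auction}

The buyer's value and the seller's cost are independent, with distribution functions $F$ and $G$ on $[0,1]$. Both have continuous densities with values in $[1/\Lambda,1/\lambda]$, where $0<\lambda\le\Lambda<\infty$. The quantile maps
\[
v(q)=F^{-1}(1-q),\qquad c(q)=G^{-1}(q)
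\]
are thus $C^1$, with $-v',c'\in[\lambda,\Lambda]$.

Fix $k\in(0,1)$, put $\ell=1-k$, and fix a finite grid $\grid\subset(0,1)$. Each trader quotes a price in $\grid$ or abstains. If the bid $p$ is at least the ask $p'$, they trade at $kp+\ell p'$. Utilities are quasilinear. The \textbf{gap} of a strategy profile is the sum of the traders' ex-ante gains from switching to a best response. A profile with gap zero is a \textbf{Bayes--Nash equilibrium}. Reflecting prices and types about $1/2$ exchanges the traders and exchanges $k$ with $\ell$. This is the symmetry we refer to below.

\subsection{States \& Utility Gradients}

A \textbf{list} is a non-empty set $P=\{p_1<\dots<p_m\}\subseteq\grid$, and we write $\delta_j=p_j-p_{j-1}$. Monotone strategies on $P$ are described by
\[
B_j=\Pr[\text{the buyer bids at least }p_j],\qquad S_j=\Pr[\text{the seller asks at most }p_j].
\]
With $B_{m+1}=S_0=0$, define the \textbf{masses} $x_j,y_j$ and the \textbf{margins} $w_j,z_j$ by
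\[
x_j=B_j-B_{j+1},\quad y_j=S_j-S_{j-1},\quad w_j=v(B_j)-p_j,\quad z_j=p_j-c(S_j).
\]
A buyer of value $u$ who bids $p_j$ earns $U_j(u)=\sum_{i\le j}y_i(u-kp_j-\ell p_i)$, and abstaining earns $U_0=0$. Hence
\begin{equation}\label{eq:increment}
U_j(u)-U_{j-1}(u)=y_j(u-p_j)-k\delta_jS_{j-1},
\end{equation}
where terms containing $S_0$ or $B_{m+1}$ are read as zero. The buyer's ex-ante utility is $\sum_j\int_0^{B_j}(U_j-U_{j-1})(v(q))\,dq$. Its derivative in $B_j$, and the derivative of the seller's utility in $S_j$, are respectively
\begin{equation}\label{eq:grad}
g_j=y_jw_j-k\delta_jS_{j-1},\qquad h_j=x_jz_j-\ell\delta_{j+1}B_{j+1}.
\end{equation}

\begin{definition}
A \textbf{state} on $P$ is a pair of monotone strategies on $P$ in which all masses are positive, $w_1=z_m=0$, and all other margins are positive. We identify it with the vector of its free coordinates, and collect the corresponding gradients:
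\[
\zeta=(S_1,B_2,S_2,\dots,S_{m-1},B_m),\qquad V(\zeta)=(h_1,g_2,h_2,\dots,h_{m-1},g_m).
\]
The states on $P$ form an open convex set $D_P\subseteq\mathbb R^{2m-2}$.
\end{definition}

In a state nobody bids above value or asks below cost, and exactly those types participate who can trade profitably. For $m=1$ there is one state, a posted price.

\begin{lemma}\label{lem:basic}
Suppose the seller's asks have support $P$, and buyer types who cannot earn a positive payoff abstain. Then the buyer's best response is unique up to a null set. It is a monotone strategy on $P$ with $x_1>0$ and $B_1=1-F(p_1)$. The symmetric statement holds for the seller. At every state,
\begin{equation}\label{eq:gap}
\gap\le\sum_{j=2}^m\frac{g_j^2}{2\lambda y_j}+\sum_{j=1}^{m-1}\frac{h_j^2}{2\lambda x_j},
\end{equation}
and a state is an equilibrium if and only if $V=0$.
\end{lemma}

\begin{proof}
A bid below $p_1$ never trades. Any other bid outside $P$ trades with the same asks as the next lower listed price, and pays more. The affine functions $U_0,\dots,U_m$ have strictly increasing slopes, so the best index is non-decreasing in $u$ and is unique for all but finitely many $u$. By (\ref{eq:increment}) it is $0$ for $u<p_1$, positive for $u>p_1$, and $1$ for $u$ slightly above $p_1$.

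The buyer's utility is a sum of functions of the single variables $B_j$, with second derivatives at most $-\lambda y_j$. Since $g_1=h_m=0$, this and symmetry give (\ref{eq:gap}). Conversely, $V=0$ at an equilibrium because $D_P$ is open.
\end{proof}

The proof shows that an equilibrium state remains an equilibrium when all real prices are allowed.

\section{A Logarithmic Potential \& Global Convergence}

The following step equilibria, of the kind studied in \cite{LLR}, illustrate the multiplicity that a convergence proof must accommodate.

\begin{example}\label{ex:stairs}
Take uniform priors and $k=1/2$. For $m\ge1$, let $s=3/(4m+2)$, $p_1=1-ms$, $\delta_j=2s/3$, and $x_j=y_j=s$. Then $p_m=ms$, $w_j=(j-1)s/3$ and $z_j=(m-j)s/3$, so $V=0$. As $m\to\infty$, the bids of the participating types tend to $2u/3+1/12$, which is the linear equilibrium.
\end{example}

Every mixture of equilibria is a correlated equilibrium, so regret guarantees alone cannot select among them. We look instead for a function $\Phi$ with $\langle\nabla\Phi,V\rangle>0$ wherever $V\ne0$. Rewrite (\ref{eq:grad}) as
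\begin{equation}\label{eq:diff}
g_j=S_jw_j-S_{j-1}(w_j+k\delta_j),\qquad h_j=B_jz_j-B_{j+1}(z_j+\ell\delta_{j+1}).
\end{equation}
Taking the logarithm of each term preserves the signs of these differences and separates the two traders' variables. This leads us to the increasing functions
\[
\varphi_j(q)=\log\Big(1+\frac{k\delta_j}{v(q)-p_j}\Big),\qquad
\psi_j(q)=\log\Big(1+\frac{\ell\delta_{j+1}}{p_j-c(q)}\Big),
\]
defined where the denominators are positive. For such a function $\varphi$, set
\[
I[\varphi](q)=\varphi(0)\log q+\int_0^q\frac{\varphi(r)-\varphi(0)}r\,dr,
\]
so that $I[\varphi]'(q)=\varphi(q)/q$.

\begin{definition}
Write $\beta_j=\log B_j$ and $\sigma_j=\log S_j$. The \textbf{potential} on $D_P$ is
\[
\Phi=\sum_{j=1}^m\beta_j\sigma_j-\sum_{j=2}^m\beta_j\sigma_{j-1}-\sum_{j=2}^mI[\varphi_j](B_j)-\sum_{j=1}^{m-1}I[\psi_j](S_j).
\]
\end{definition}

\begin{proposition}\label{prop:potential}
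The potential is $C^2$, and $V=W\nabla\Phi$ for a continuous diagonal matrix function $W$ with positive diagonal entries.
\end{proposition}

\begin{proof}
Differentiating gives
\begin{equation}\label{eq:dphi}
B_j\frac{\partial\Phi}{\partial B_j}=\sigma_j-\sigma_{j-1}-\varphi_j(B_j),\qquad
S_j\frac{\partial\Phi}{\partial S_j}=\beta_j-\beta_{j+1}-\psi_j(S_j).
\end{equation}
These functions are $C^1$, and they are the differences of the logarithms of the terms in (\ref{eq:diff}). For $X,Y>0$ we have $X-Y=(\log X-\log Y)\int_0^1X^rY^{1-r}dr$, and the integral is positive and continuous.
\end{proof}

\subsection{Gradient Ascent}

The potential depends on the list, so we must control how the list changes. By Lemma \ref{lem:basic}, a price that one trader has abandoned is of no use to the other. Our gradient dynamics acts on this fact.

\begin{definition}
\textbf{Pruned gradient ascent} has a tolerance $\theta>0$ and step sizes $\eta_B,\eta_S>0$. In each round, one of two things happens.
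\begin{enumerate}
\item If $m\ge2$ and $\min(x_j,y_j)<\theta$ for some $j$, the lowest such price is dropped. The entries $B_j,S_j$ are deleted, and participation is reset so that $w_1=z_m=0$ on the new list.
\item Otherwise $B_j\leftarrow B_j+\eta_Bg_j$ and $S_j\leftarrow S_j+\eta_Sh_j$ for all $j$, simultaneously.
\end{enumerate}
\end{definition}

Each trader needs only their own prior and the two quote distributions. Fewer than $|\grid|$ rounds are of the first kind.

\begin{theorem}\label{thm:ga}
For all $F,G,k,\grid$ and $\theta$ there is $\bar\eta>0$ such that the following holds for $\eta_B,\eta_S\le\bar\eta$. From every initial state, pruned gradient ascent converges to an equilibrium state, and the gaps of its iterates have a finite sum.
\end{theorem}

The limit is an exact equilibrium of the game on the whole grid, with positive probability of trade. In the proof, the potential increases once the list has settled. Its Hessian is tridiagonal, which prevents the iterates from drifting along a continuum of equilibria. The details are in Appendix \ref{app:ga}.

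\subsection{Alternating Best Responses}

In \textbf{alternating best responses}, $B^{t+1}$ is the best response to $S^t$ over the whole grid, and $S^{t+1}$ is the best response to $B^{t+1}$. Types who cannot earn a positive payoff abstain. No pruning rule is needed, since supports can only shrink by Lemma \ref{lem:basic}.

\begin{theorem}\label{thm:br}
From every initial state, the gaps of alternating best responses have a finite sum, so every limit point is an equilibrium. Suppose in addition that both priors are uniform, or that $k$ lies outside a finite set determined by $F,G,\grid$. Then the iterates converge. Replacing the quotes that never trade by abstention turns the limit into an equilibrium state.
\end{theorem}

The additional difficulty is that masses may tend to zero, where $\Phi$ is singular. In Appendix \ref{app:br} we show that $\Phi$ remains bounded above along the dynamics.

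\section{Stable Equilibria of the Double Auction}

\subsection{Selection by Learning}

\begin{definition}
An equilibrium state is \textbf{stable} if $\nabla^2\Phi$ is negative semidefinite there, and \textbf{unstable} otherwise. Posted prices are stable.
\end{definition}

\begin{theorem}\label{thm:select}
Fix any initial list $P$. For Lebesgue almost every initial state in $D_P$, the equilibrium state reached in Theorem \ref{thm:ga} is stable. The same holds for the equilibrium state reached in the second part of Theorem \ref{thm:br}.
\end{theorem}

Instability is also present without pruning. By \emph{projected gradient ascent} we mean a simultaneous gradient step on the full grid, followed by Euclidean projection onto the monotone vectors in $[0,1]^{\grid}$.

\begin{proposition}\label{prop:pga}
If $\grid$ is equally spaced, every unstable equilibrium state is a Lyapunov unstable fixed point of projected gradient ascent, for any positive constant step sizes.
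\end{proposition}

Both results are proved in Appendix \ref{app:select}. To describe the stable equilibria we need only one family of $2\times2$ minors.

\begin{lemma}\label{lem:minor}
Every stable equilibrium state satisfies
\begin{equation}\label{eq:minor}
k\ell\,\delta_j^2S_jB_{j-1}\le\Lambda^2x_{j-1}^2y_j^2\qquad(2\le j\le m).
\end{equation}
\end{lemma}

\begin{proof}
At a critical point we may test semidefiniteness in the coordinates $(\beta,\sigma)$. By (\ref{eq:dphi}), the diagonal entries of the Hessian are then $-\alpha_j$ and $-\gamma_j$, where $\alpha_j=B_j\varphi_j'(B_j)$ and $\gamma_j=S_j\psi_j'(S_j)$. The entry for $(\beta_j,\sigma_{j-1})$ is $-1$, so stability gives $\alpha_j\gamma_{j-1}\ge1$. From $g_j=0$ we get $w_j=k\delta_jS_{j-1}/y_j$ and $w_j+k\delta_j=k\delta_jS_j/y_j$. Treating $h_{j-1}=0$ in the same way,
\[
\alpha_j=\frac{B_j|v'(B_j)|k\delta_j}{w_j(w_j+k\delta_j)}=\frac{|v'(B_j)|B_jy_j^2}{k\delta_jS_{j-1}S_j},\qquad
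\gamma_{j-1}=\frac{c'(S_{j-1})S_{j-1}x_{j-1}^2}{\ell\delta_jB_jB_{j-1}}.
\]
Multiplying these proves the claim.
\end{proof}

In Example \ref{ex:stairs}, condition (\ref{eq:minor}) reads $j(m-j+2)\le9$. It holds strictly for $m=2$, where the Hessian is $2\times2$ and hence negative definite. It fails at $j=3$ for every $m\ge5$.

\subsection{Stable Equilibria Use Few Prices}

When masses are comparable to the price gaps, the right side of (\ref{eq:minor}) has order $\delta^4$ and the left side has order $\delta^2$. This excludes evenly spread approximations of a differentiable equilibrium. Combining (\ref{eq:minor}) with the equilibrium equations excludes uneven ones too.

\begin{theorem}\label{thm:coarse}
Let $K=\Lambda^2/(\lambda^2k\ell)$ and $M=K^{1+2/\min(k,\ell)}$. In every stable equilibrium state and for every $\varepsilon\in(0,1)$, some set of at most $2+\lceil M\log(1/\varepsilon)\rceil$ prices carries at least a $1-\varepsilon$ fraction of the buyer's bids. The same is true of the seller's asks.
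\end{theorem}

Thus the distribution of submitted bids has an atom of size bounded below, uniformly over all grids. In the standard example we can bound the length of the list itself.

\begin{theorem}\label{thm:seven}
With uniform priors and $k=1/2$, every stable equilibrium state has $m\le7$.
\end{theorem}

The proofs are in Appendix \ref{app:coarse}. The idea for Theorem \ref{thm:seven} is that each interior price more than doubles the ratio of cumulative supply to cumulative demand, while stability confines this ratio to $[1/4,4]$.

\begin{corollary}
With uniform priors and $k=1/2$, every stable equilibrium state has expected gains from trade at most $7/50<9/64$.
\end{corollary}

\begin{proof}
We use the envelope identity of \cite{MS}. Let $u$ be the value, $u'$ the cost, and $\tau$ the indicator of trade. The buyer of value $0$ and the seller of cost $1$ earn nothing, so the ex-ante utilities are $\mathbb E[(1-u)\tau]$ and $\mathbb E[u'\tau]$. They sum to the gains from trade $\Gamma=\mathbb E[(u-u')\tau]$, whence $\mathbb E[\tau]=2\Gamma$. Trade occurs when $u'\le R(u)$, for a function $R$ with values in $\{0,S_1,\dots,S_m\}$. Therefore
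\[
\Gamma=\mathbb E\big[(2(u-u')-\tfrac12)\tau\big]=\int_0^1\big((2u-\tfrac12)R-R^2\big)du
\le\frac9{64}-\int_{1/4}^1\big(R(u)-(u-\tfrac14)\big)^2du.
\]
The points of $[0,3/4]$ within distance $r$ of $\{0,S_1,\dots,S_m\}$ have measure at most $(2m+1)r\le15r$. The last integral is thus at least $\int_0^{1/20}15r^2dr=1/1600$, and $9/64-1/1600=7/50$.
\end{proof}

\section{Concluding Remarks \& Open Problems}

For the dynamics studied here, learning in the double auction converges, and almost always concentrates quotes on a few prices. The cause is visible in (\ref{eq:increment}). Extra ask mass at a price attracts bids to it, and those bids attract more asks. Linear strategies cannot express such bunching, which reconciles our results with the local convergence in \cite{BKOP} and offers an explanation for the step equilibria observed there.

Global convergence of projected gradient ascent without pruning, and of dual averaging, remains open. Under those rules one trader may keep quoting a price that the other is abandoning, and our potential need not increase during such periods. We also assume exact gradients, and we do not know whether seven is the best constant in Theorem \ref{thm:seven}.

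\appendix
\section{Omitted Proofs}

Both dynamics stop at a posted price, so we assume that the final list has $m\ge2$. We write $\Delta_t=\zeta^{t+1}-\zeta^t$.

\subsection{Gradient Ascent}\label{app:ga}

\begin{lemma}\label{lem:point}
Let $(\zeta^t)$ lie in a compact convex set $Q\subset D_P$, and suppose that for some $\epsilon>0$,
\begin{equation}\label{eq:ascent}
\Phi(\zeta^{t+1})-\Phi(\zeta^t)\ge\epsilon\big(\|\Delta_t\|^2+\|\nabla\Phi(\zeta^t)\|^2\big)\quad\text{for all }t.
\end{equation}
Then $\sum_t\|\nabla\Phi(\zeta^t)\|^2<\infty$, and $\zeta^t$ converges to an equilibrium state.
\end{lemma}

\begin{proof}
The values $\Phi(\zeta^t)$ increase to a finite limit $\Phi^*$. Both squares in (\ref{eq:ascent}) are therefore summable, and every limit point is a critical point with value $\Phi^*$.

For $\zeta,\zeta'\in Q$, write $\nabla\Phi(\zeta)-\nabla\Phi(\zeta')=J(\zeta-\zeta')$, where $J$ is the average Hessian on the segment. The Hessian is tridiagonal and bounded on $Q$. Its off-diagonal entries are $1/(B_jS_j)$ and $-1/(B_jS_{j-1})$, so those of $J$ have modulus at least $1$. Solving row $i$ for coordinate $i+1$, successively, gives
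\begin{equation}\label{eq:shoot}
\|\zeta-\zeta'\|\le C_1\big(|\zeta_1-\zeta_1'|+\|\nabla\Phi(\zeta)-\nabla\Phi(\zeta')\|\big)
\end{equation}
for a constant $C_1$. A limit point is thus determined by its first coordinate, and it suffices to show that $\zeta_1^t$ converges.

Suppose it does not. Since $\Delta_t\to0$, its limit values fill a non-degenerate interval $E$. Put $r_t=\Phi^*-\Phi(\zeta^t)$. This is positive, as otherwise the sequence would be eventually constant. Whenever $\zeta_1^t\in E$, there is a limit point $\zeta'$ with $\zeta_1'=\zeta_1^t$. Taylor's theorem at $\zeta'$ and (\ref{eq:shoot}) give $\sqrt{r_t}\le C_2\|\nabla\Phi(\zeta^t)\|$. At such times,
\[
\sqrt{r_t}-\sqrt{r_{t+1}}\ge\frac{r_t-r_{t+1}}{2\sqrt{r_t}}\ge\frac{\epsilon\|\Delta_t\|\,\|\nabla\Phi(\zeta^t)\|}{\sqrt{r_t}}\ge\frac{\epsilon}{C_2}\|\Delta_t\|.
\]
As $r_t$ is non-increasing, the steps taken while $\zeta_1^t\in E$ have finite total length. But $\zeta_1^t$ crosses the middle third of $E$ infinitely often with steps tending to zero, a contradiction.
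\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ga}]
Take $\bar\eta<\min\{\theta/2,1/(2\Lambda)\}$. We first check that states map to states. Since $|g_j|,|h_j|\le1$, a gradient step changes each mass by less than $\theta$. Since $g_j\le w_j$ and $h_j\le z_j$, it preserves at least half of each margin. Dropping an interior price merges positive masses and leaves the other margins unchanged. Dropping $p_1$ raises $B_2$ to $1-F(p_2)$, which keeps all masses positive, and $p_m$ is symmetric.

After finitely many rounds the list $P$ is constant, and all masses are at least $\theta$. Let $4\mu=\min(k,\ell)\,\theta\,\delta_{\min}$, where $\delta_{\min}$ is the smallest gap in $\grid$. For $j\ge2$ we have $g_j\le w_j-4\mu$. If $w_j\le2\mu$, the next step raises $w_j$ by at least $2\lambda\mu\eta_B$. If $w_j>2\mu$, it stays above $\mu$ after that step. The seller is symmetric. Hence the iterates eventually remain in the set $Q_P$ on which all masses are at least $\theta$ and all margins other than $w_1,z_m$ are at least $\mu$. This is a compact convex subset of $D_P$, independent of the step sizes.

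On $Q_P$, let the entries of $W$ lie in $[W_-,W_+]$ with $W_->0$, and let $L$ be a Lipschitz constant of $\nabla\Phi$. Decrease $\bar\eta$ so that $\bar\eta W_+L\le1$ for each of the finitely many lists. We have $\Delta_t=HW\nabla\Phi(\zeta^t)$, where $H$ is the diagonal matrix of step sizes. Consequently
\[
\langle\nabla\Phi,\Delta_t\rangle\ge\frac{\|\Delta_t\|^2}{\bar\eta W_+},\qquad
\langle\nabla\Phi,\Delta_t\rangle\ge\min(\eta_B,\eta_S)W_-\|\nabla\Phi\|^2,
\]
and
\[
\Phi(\zeta^{t+1})-\Phi(\zeta^t)\ge\langle\nabla\Phi,\Delta_t\rangle-\tfrac L2\|\Delta_t\|^2\ge\tfrac12\langle\nabla\Phi,\Delta_t\rangle.
\]
So Lemma \ref{lem:point} applies. By (\ref{eq:gap}), the gap is at most $W_+^2\|\nabla\Phi\|^2/(2\lambda\theta)$, which is summable.

For later use, we decrease $\bar\eta$ once more so that $\mathrm{Id}+H\,DV$ is invertible on every $D_P$. This is possible because the Jacobian $DV$ is bounded, by (\ref{eq:grad}).
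\end{proof}

\subsection{Alternating Best Responses}\label{app:br}

\begin{proof}[Proof of Theorem \ref{thm:br}]
By Lemma \ref{lem:basic}, each new support is a non-empty subset of the opponent's support. Discard finitely many rounds, so that all supports equal one list $P$. The marginal types are then indifferent between adjacent prices. Thus $\zeta^t=(B^t,S^t)$ and $(B^{t+1},S^t)$ are states, and
\begin{equation}\label{eq:br}
\varphi_j(B_j^{t+1})=\sigma_j^t-\sigma_{j-1}^t,\qquad \psi_j(S_j^t)=\beta_j^t-\beta_{j+1}^t.
\end{equation}

\emph{The potential increases.} By (\ref{eq:dphi}), the buyer's move changes $\Phi$ by
\[
\sum_{j=2}^m\int_{B_j^t}^{B_j^{t+1}}\big(\varphi_j(B_j^{t+1})-\varphi_j(q)\big)\frac{dq}q\ \ge\ \sum_{j=2}^m\frac{\lambda k\delta_j}2(B_j^{t+1}-B_j^t)^2,
\]
because $q\le1$ and $\varphi_j'\ge\lambda k\delta_j$. With the symmetric bound for the seller, there is $\epsilon>0$ such that
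\begin{equation}\label{eq:brascent}
\Phi(\zeta^{t+1})-\Phi(\zeta^t)\ge\epsilon\|\Delta_t\|^2.
\end{equation}

\emph{The potential is bounded above.} Consider $\zeta^t$ and omit $t$. A seller of cost at most $p_1/2$ earns at least $B_1p_1/2$ by asking $p_1$. The seller is best responding, so the seller's ex-ante utility is at least $\epsilon_0=G(p_1/2)(1-F(p_1))p_1/2$. That utility is at most the probability of trade, $\sum_rx_rS_r$. Hence $B_rS_r\ge\epsilon_0/m$ for some $r$. Use $I[\varphi](q)\ge\varphi(0)\log q$, and regroup the bilinear terms around $r$:
\begin{align*}
\Phi\le{}&\sum_{j<r}\sigma_j\big(\beta_j-\beta_{j+1}-\psi_j(0)\big)+\sum_{j>r}\beta_j\big(\sigma_j-\sigma_{j-1}-\varphi_j(0)\big)\\
&+\beta_r\sigma_r-\sum_{2\le j\le r}\varphi_j(0)\beta_j-\sum_{r\le j<m}\psi_j(0)\sigma_j.
\end{align*}
The brackets in the first line are non-negative by (\ref{eq:br}), and $\beta_j,\sigma_j\le0$, so that line is non-positive. Each $\beta_j$ or $\sigma_j$ in the second line lies in $[\log(\epsilon_0/m),0]$. So $\Phi(\zeta^t)$ is bounded above, and $\sum_t\|\Delta_t\|^2<\infty$.

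At $\zeta^t$ the seller has no gain from deviating. The buyer gains at most $\Lambda\|\Delta_t\|^2/2$, since the buyer's gradient vanishes at $B^{t+1}$. The gaps are therefore summable. By continuity of the gap, all limit points are equilibria.

\emph{The structure of limit points.} Let $(B,S)$ be a limit point. As $\Delta_t\to0$, all $g_j$ and $h_j$ vanish there. Put
\[
a=\min\{j:S_j>0\},\qquad b=\max\{j:B_j>0\}.
\]
Trade has probability at least $\epsilon_0$, so $a\le b$. From $g_a=h_b=0$ we get $w_a=z_b=0$. For $a<j\le b$, (\ref{eq:br}) gives $S_j\ge e^{\varphi_j(0)}S_{j-1}$, so $y_j>0$, and then $g_j=0$ gives $w_j>0$. Likewise $x_j,z_j>0$ for $a\le j<b$. The restriction to $\{p_a,\dots,p_b\}$ is thus an equilibrium state, which we call the \emph{core}. Quotes outside the core never trade.

The remaining coordinates are determined by $a$ and $b$. Indeed, (\ref{eq:br}) gives $B_j=e^{\psi_j(0)}B_{j+1}$ for $j<a$, and $S_j=e^{\varphi_j(0)}S_{j-1}$ for $j>b$. In particular,
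\begin{equation}\label{eq:resonance}
\frac{1-F(p_1)}{1-F(p_a)}=\prod_{j<a}\Big(1+\frac{\ell\delta_{j+1}}{p_j}\Big),\qquad
\frac{G(p_m)}{G(p_b)}=\prod_{j>b}\Big(1+\frac{k\delta_j}{1-p_j}\Big).
\end{equation}

\emph{All but finitely many $k$.} A non-empty product in (\ref{eq:resonance}) is strictly monotone in $k$, and there are finitely many choices of $P,a,b$. So outside a finite set of $k$, every limit point has $a=1$ and $b=m$, and lies in $D_P$. The iterates then lie in a compact convex subset of $D_P$. On that set, (\ref{eq:dphi}) and (\ref{eq:br}) give $\|\nabla\Phi(\zeta^t)\|=O(\|\Delta_t\|)$. With (\ref{eq:brascent}), Lemma \ref{lem:point} gives convergence.

\emph{Uniform priors.} We show that each list carries finitely many equilibrium states. The equations $V=0$ read
\[
B_{j+1}=\frac{B_j(p_j-S_j)}{p_j-S_j+\ell\delta_{j+1}},\qquad S_j=S_{j-1}\Big(1+\frac{k\delta_j}{1-B_j-p_j}\Big).
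\]
Starting from $B_1=1-p_1$, they express all coordinates as rational functions of $S_1$. Let the argument $S_1$ of these functions tend to $+\infty$. By induction, $B_j\to B_1$ and $S_j\to+\infty$, since the last bracket tends to $1-k\delta_j/(p_j-p_1)\ge\ell$. Thus $S_m$ is a non-constant rational function, and $S_m=p_m$ has finitely many solutions.

There are therefore finitely many possible cores, and so finitely many limit points. A bounded sequence with vanishing steps and finitely many limit points converges.
\end{proof}

\subsection{Selection by Learning}\label{app:select}

\begin{proof}[Proof of Theorem \ref{thm:select}]
We first show that the points whose orbits stay near an unstable equilibrium form a null set. We then pull this set back to the initial list. By \emph{flipping} a vector we mean multiplying its coordinates with price index $j$ by $(-1)^j$. We use the following fact.
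\begin{quote}
$(\dagger)$ Let $J$ be a non-negative matrix with spectral radius $\rho$, and let $(1-\epsilon)\rho>1$. If $d^0$ is entrywise positive and $d^{t+1}\ge(1-\epsilon)Jd^t$ entrywise, then $d^t$ is unbounded.
\end{quote}
It follows by taking the inner product with a non-negative left Perron eigenvector of $J$.

\emph{Local step for gradient ascent.} Let $\zeta^*$ be unstable. The derivative of the update at $\zeta^*$ is $\mathrm{Id}+HW\nabla^2\Phi$. It is similar to $\mathrm{Id}+(HW)^{1/2}\nabla^2\Phi(HW)^{1/2}$, so it has an eigenvalue greater than $1$. By (\ref{eq:diff}) and $\bar\eta\Lambda<1$, in flipped coordinates the derivative is tridiagonal, with positive entries on all three diagonals. Call its value at $\zeta^*$ $J$, and choose $\epsilon$ as in $(\dagger)$. On a small open box $O$ around $\zeta^*$, the flipped derivative is entrywise at least $(1-\epsilon)J$.

Let $\mathcal N$ be the Borel set of states whose orbits keep their list and stay in $O$ forever. By the mean value theorem and $(\dagger)$, no two points of $\mathcal N$ have an entrywise positive flipped difference. So $\mathcal N$ meets every line in the flipped all-ones direction at most once, and is null by Fubini's theorem.

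\emph{Local step for best responses.} Here an orbit is determined by its initial $S$. Take two orbits that keep a list $P$ forever. Let $d^t$ be the flipped difference of their vectors $\sigma^t$, and $e^t$ that of their vectors $\beta^t$. By (\ref{eq:br}),
\begin{equation}\label{eq:cone}
\alpha_j^te_j^{t+1}=d_j^t+d_{j-1}^t,\qquad \gamma_j^td_j^{t+1}=e_j^{t+1}+e_{j+1}^{t+1},\qquad e_1^t=d_m^t=0,
\end{equation}
where $\alpha_j^t,\gamma_j^t>0$ are mean slopes of $\varphi_j\circ\exp$ and $\psi_j\circ\exp$. In particular, non-negativity of the differences is preserved.

Let $\zeta^*$ be an unstable equilibrium state on a sublist $\{p_a,\dots,p_b\}$. In flipped logarithmic coordinates, the Hessian of its potential is
\[
\begin{pmatrix}-A&N\\N^T&-C\end{pmatrix},
\]
where $A=\operatorname{diag}(\alpha_j)_{a<j\le b}$, $C=\operatorname{diag}(\gamma_j)_{a\le j<b}$, and $N$ is a bidiagonal $0/1$ matrix. By the Schur complement criterion, $N^TA^{-1}N-C$ has a positive eigenvalue. So the non-negative matrix $J=C^{-1}N^TA^{-1}N$ has spectral radius greater than $1$.

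Suppose that $d_j^0>0$ for all $j<m$, and that along both orbits the free coordinates of the sublist stay in a small open box $O$ around $\zeta^*$. The slopes in (\ref{eq:cone}) are then close to $\alpha_j,\gamma_j$. Discarding the non-negative terms from other coordinates shows that $\hat d^t=(d_j^t)_{a\le j<b}$ satisfies $\hat d^{t+1}\ge(1-\epsilon)J\hat d^t$. This contradicts $(\dagger)$, since $\hat d^t$ is bounded. By Fubini's theorem in logarithmic coordinates, the set $\mathcal N$ of initial $S$ whose orbits keep $P$ and stay in $O$ in this sense is null.

\emph{Pulling back.} For either dynamics, countably many boxes $O$ cover all unstable equilibria. An orbit whose limit has an unstable core enters one of the corresponding sets $\mathcal N$ at a finite time. It remains to show that the preimage of a null set under one update is null. Partition the domain into finitely many pieces according to the resulting list. It suffices that on each piece the update is locally the restriction of a $C^1$ submersion.

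A gradient step has an invertible derivative, by our choice of $\bar\eta$. Dropping a price is a coordinate projection. It forgets $(B_j,S_j)$ for an interior price, $(S_1,B_2)$ for the lowest, and $(S_{m-1},B_m)$ for the highest.

For a best response of the buyer, let $p_i<p_{i'}$ be consecutive prices in its support. The threshold value $u$ between them solves $U_{i'}(u)-U_i(u)=0$. Since $p_{i'}$ is optimal at $u$, (\ref{eq:increment}) gives $u>p_{i'}$. The left side has derivative $S_{i'}-S_i>0$ in $u$, and derivative $-(u-p_{i+1}+k\delta_{i+1})<0$ in $S_i$. It does not depend on $S_j$ for $j<i$. The Jacobian of the new free coordinates $1-F(u)$ therefore has a full-size triangular submatrix with non-zero diagonal. The seller is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pga}]
Let $\delta$ be the grid spacing, and view a state near the equilibrium as a profile on the full grid. The buyer's coordinates at the grid points in $(p_{j-1},p_j]$ all equal $B_j$. By (\ref{eq:grad}), their gradients equal $-k\delta S_{j-1}$, with an additional $y_jw_j>0$ at $p_j$. After the step this block is non-decreasing, so its projection onto non-increasing vectors is constant and equal to its mean, $B_j+\eta_B(\delta/\delta_j)g_j$.

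The coordinates up to $p_1$ have gradient zero. Those above $p_m$ are zero with negative gradient, and project back to zero. Near the equilibrium, these blockwise projections satisfy all the remaining constraints, so together they form the full projection. The seller is symmetric.

Locally the algorithm therefore maps states on $P$ to states on $P$ by $\zeta\mapsto\zeta+H'V(\zeta)$, with $H'$ positive and diagonal. As in the previous proof, the derivative at an unstable equilibrium has an eigenvalue greater than $1$. A fixed point of a $C^1$ map with such an eigenvalue is Lyapunov unstable.
\end{proof}

\subsection{Stable Equilibria Use Few Prices}\label{app:coarse}

For $2\le j\le m$, the definition of the margins and $g_j=0$ give
\begin{equation}\label{eq:margin}
w_{j-1}+v(B_j)-v(B_{j-1})=w_j+\delta_j=\delta_j\frac{kS_{j-1}+y_j}{y_j}=w_j\Big(1+\frac{y_j}{kS_{j-1}}\Big).
\end{equation}

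\begin{proof}[Proof of Theorem \ref{thm:coarse}]
By (\ref{eq:margin}) and (\ref{eq:minor}),
\begin{equation}\label{eq:upper}
w_{j-1}+\lambda x_{j-1}\le\delta_jS_j/y_j\le\lambda x_{j-1}\sqrt{KS_j/B_{j-1}}.
\end{equation}
Since $w_{j-1}\ge0$, this and its symmetric counterpart imply
\begin{equation}\label{eq:balance}
B_{j-1}\le KS_j,\qquad S_j\le KB_{j-1}\qquad(2\le j\le m).
\end{equation}
In particular, $S_m\le KB_{m-1}\le KB_1\le K^2S_2$. Substituting (\ref{eq:balance}) in (\ref{eq:upper}) also gives $w_j+\lambda x_j\le\lambda Kx_j$ for $j<m$.

Bernoulli's inequality gives $1+y_j/(kS_{j-1})\le(S_j/S_{j-1})^{1/k}$. So (\ref{eq:margin}) implies
\[
w_jS_j^{1/k}\ge(w_{j-1}+\lambda x_{j-1})S_{j-1}^{1/k},\qquad\text{and hence}\qquad w_jS_j^{1/k}\ge\lambda\sum_{i<j}x_iS_i^{1/k}.
\]
Put $T_j=x_2+\dots+x_j$, with $T_1=0$. For $2\le j<m$ we conclude that
\[
\lambda K^{-2/k}T_j\le w_j+\lambda x_j\le\lambda Kx_j.
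\]
Thus $T_j\le Mx_j$, that is, $T_{j-1}\le(1-1/M)T_j$. Let $r=\lceil M\log(1/\varepsilon)\rceil$. If $m\le r+2$, there is nothing to prove. Otherwise, the mass of bids outside $\{p_1\}\cup\{p_{m-r},\dots,p_m\}$ is $T_{m-1-r}\le e^{-r/M}B_1\le\varepsilon B_1$. The seller is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
Here $\lambda=\Lambda=1$ and $K=4$. Equation (\ref{eq:margin}) and its symmetric counterpart become
\[
w_{j-1}+x_{j-1}=\delta_j\frac{S_j+y_j}{2y_j},\qquad z_j+y_j=\delta_j\frac{B_{j-1}+x_{j-1}}{2x_{j-1}}.
\]
By (\ref{eq:minor}), $\delta_j\le2x_{j-1}y_j/\sqrt{S_jB_{j-1}}$. Therefore
\[
1+\frac{w_{j-1}}{x_{j-1}}\le\frac{S_j+y_j}{\sqrt{S_jB_{j-1}}},\qquad
1+\frac{z_j}{y_j}\le\frac{B_{j-1}+x_{j-1}}{\sqrt{S_jB_{j-1}}}.
\]
Fix $2\le j\le m-1$, and multiply the first inequality at $j+1$ by the second at $j$. Using $(1+2r)/\sqrt{1+r}\le1+3r/2$ for $r\ge0$, we obtain
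\[
\Big(1+\frac{w_j}{x_j}\Big)\Big(1+\frac{z_j}{y_j}\Big)
\le\frac{B_j+2x_{j-1}}{\sqrt{B_jB_{j-1}}}\cdot\frac{S_j+2y_{j+1}}{\sqrt{S_jS_{j+1}}}
\le\Big(1+\frac{3x_{j-1}}{2B_j}\Big)\Big(1+\frac{3y_{j+1}}{2S_j}\Big).
\]
Hence $w_j/x_j\le3x_{j-1}/(2B_j)$ or $z_j/y_j\le3y_{j+1}/(2S_j)$.

Suppose the first alternative holds, and put $\xi=x_j/B_j$ and $\chi=y_j/S_j$. By (\ref{eq:margin}), $w_j\ge x_{j-1}(1-\chi)/(1+\chi)$. So $\xi\ge\frac23(1-\chi)/(1+\chi)$, and
\begin{equation}\label{eq:half}
\frac{B_{j+1}}{B_j}\cdot\frac{S_{j-1}}{S_j}=(1-\xi)(1-\chi)\le\frac{(1+5\chi)(1-\chi)}{3(1+\chi)}<\frac12.
\end{equation}
The last inequality is equivalent to $10\chi^2-5\chi+1>0$, which always holds. The second alternative gives the same bound of $1/2$ by symmetry.

For $m\ge5$, multiply (\ref{eq:half}) over $j=3,\dots,m-2$. By (\ref{eq:balance}), $S_2\ge B_1/4$ and $B_{m-1}\ge S_m/4$. Thus
\[
2^{-(m-4)}>\frac{B_{m-1}S_2}{B_3S_{m-2}}\ge\frac{B_1S_m}{16B_3S_{m-2}}\ge\frac1{16},
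\]
and so $m\le7$.
\end{proof}

\end{document}
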